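\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Mass Varying Neutrinos with the Expansion History and Linear Lensing of Massless $\Lambda$CDM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mass varying neutrinos (MaVaNs) can be heavy today without disturbing recombination, but they normally alter late time distances and growth, and they are often unstable. We show that these effects can be removed together. For any nondecreasing mass history that vanishes as a power of the scale factor at early times and stays below $\Sigma m_\nu=93.14\,\Omega_ch^2\,{\rm eV}\approx11$ eV, we construct a theory of two canonical scalars coupled to neutrinos and dark matter. Its expansion history is exactly that of $\Lambda$CDM with massless neutrinos, and so is the gravitational potential of its linear growing mode on all sub-horizon scales. The scalar force on the neutrinos cancels gravity, so the free streaming scale drops out. The mass threshold is optimal to within $0.003$ eV, and there is no nugget instability. The construction can also lower $\sigma_8$ by any amount up to $10\%$ with no change in $H_0$ or in any BAO or supernova distance.
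\end{abstract}

\maketitle

\section{Introduction}

In $\Lambda$CDM, neutrino masses add to the matter density at late times and suppress structure below the free streaming scale. Neither effect has been detected. The CMB and DESI BAO data give $\Sigma m_\nu<0.064$ eV \cite{DESI}, barely above the minimum required by oscillations.

The mass may, however, be set by a scalar field, the acceleron \cite{FNW}. Ghalsasi and Nelson \cite{GN} found that MaVaNs with $\Sigma m_\nu=6$ eV today fit the Planck temperature spectrum at $l\geq50$. They obtained a $2\%$ reduction of $\sigma_8$ with a small shift in $H_0$, or a $4\%$ reduction with $H_0$ lower by $2.4\%$. They assumed that the neutrinos do not collapse into nuggets \cite{AZK,Bjaelde}, and they left consistency with BAO open.

Later work has addressed parts of this problem. Fits that include BAO allow present masses of order 1 eV \cite{Lorenz,Fonseca}, and the instability can be avoided by turning the coupling off at late times \cite{Baidya}. Decaying dark matter can offset the neutrinos in the expansion history, but the two effects add in the perturbations, and CMB lensing restores the limit $\Sigma m_\nu<0.079$ eV \cite{Montandon}. A scalar force on dark matter is partly degenerate with neutrino mass \cite{LaVacca,Craig,Clini,Ganguly}. In the minimal model, though, the falling dark matter mass cancels the extra growth of the potential at leading order, and the altered expansion then suppresses it \cite{Costa}.

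Our aim is to make the degeneracy exact, for distances and sub-horizon potentials simultaneously and for an arbitrary mass history. We borrow two ideas. Gravity sees only the total stress tensor \cite{Kunz}, which Barros et al.\ \cite{Barros} used to give coupled quintessence a $\Lambda$CDM background and a lower $\sigma_8$. Also, species with opposite scalar charges repel \cite{ABW,Baldi}. The remaining obstacle is that free streaming depends on both wavenumber and time, while the couplings depend on time alone. The new step is to cancel the total force on the neutrinos. They then stay uniform and have no perturbation to erase. We prove that this can be done with positive kinetic terms.

The next section derives the energy constraints on MaVaNs and states the result. Sections III and IV prove it. All results are analytic, and no fit to data is performed.

\section{MaVaNs}

Our reference model is flat $\Lambda$CDM with massless neutrinos. Its densities carry a bar, and $\Omega_m,\Omega_r,\Omega_\Lambda$ are its time dependent density fractions. We take $f_c=\bar\rho_c/\bar\rho_m\geq0.8$, as observed. Today $a=1$, and a prime denotes $d/d\ln a$.

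The neutrino masses have fixed ratios and are proportional to one function $m(a)$. Each species has number density $n_\nu$ and the usual distribution $f_0(q)$, decreasing in the comoving momentum $q$. Define
\begin{equation}
r=\frac{n_\nu\Sigma m_\nu}{\bar\rho_c}=\frac{\Sigma m_\nu(a)}{M_*},\qquad
\hat r=\frac{r}{1-r},\qquad
M_*=93.14\,\Omega_ch^2\ {\rm eV}.
\end{equation}
The mass raises $\rho_\nu+P_\nu$ above its reference value by
\begin{equation}
\eta\bar\rho_c\equiv n_\nu\sum_i\Big\langle E_i+\frac{p^2}{3E_i}-\frac{4p}{3}\Big\rangle
=n_\nu\sum_i\Big\langle(E_i-p)\Big(1-\frac{p}{3E_i}\Big)\Big\rangle ,
\end{equation}
where $p=q/a$. Since $E_i-p\leq m_i\leq E_i$,
\begin{equation}
0<\eta\leq r,\qquad \eta\geq r-\frac{4\bar\rho_\nu}{3\bar\rho_c}.
\label{eta}
\end{equation}

Suppose first that a canonical acceleron $\phi$ couples only to neutrinos, with the other matter and radiation densities fixed by the CMB. Energy conservation gives $(H^2-\bar H^2)'=-8\pi G(\dot\phi^2+\eta\bar\rho_c)<0$. To preserve the distance to last scattering, $H^2-\bar H^2$ must change sign, so $H_0<\bar H_0$. This is the argument of Ref.~\cite{LC}. (The $\omega=-1$ models of Ref.~\cite{GN} escape it because their potential is constant while the mass grows, so nothing supplies the rest energy.) We will therefore take the energy from the dark matter.

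That supply is finite. If $H(a)=\bar H(a)$ and the photons and baryons are standard, the equation for $\dot H$ shows that the remaining components other than neutrinos have total $\rho+P=(1-\eta)\bar\rho_c$. The null energy condition requires $\eta\leq1$. With $\langle p\rangle=5.3\times10^{-4}$ eV today, Eq.~(\ref{eta}) gives
\begin{equation}
\Sigma m_\nu(1)\leq M_*+4\langle p\rangle<M_*+0.003\ {\rm eV}.
\label{limit}
\end{equation}

We show that every present mass below $M_*$ can be reached. Call a history \emph{admissible} if $m(a)$ is smooth, positive and nondecreasing, $r(1)<1$, and $\hat r\leq Ca^n$ for all $a\leq1$, with some constants $C$ and $0<n\leq3$. Put $y_0=\max(5C,3)$. We follow perturbations from $a_1=0.01$, after which $\Omega_r<1/20$. The growing mode of the reference model is $\delta\rho=\bar\rho_mD(a)\delta_0(\bm k)$.

\medskip
\noindent\textbf{Theorem.} \emph{For every admissible history and every $x\in[0.9,1]$, there is a theory of two canonical scalars coupled to neutrinos and cold dark matter, in Einstein gravity, with these properties.}

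\emph{(i) It has a homogeneous solution with the given mass history and with $H(a)=\bar H(a)$ for all $a\leq1$.}

\emph{(ii) For $a_1\leq a\leq1$, its linear sub-horizon equations, Eqs.~(\ref{poisson})--(\ref{vlasov}) below, have an exact solution with $\delta\rho=\bar\rho_m\Delta(a)\delta_0(\bm k)$. Here $\Delta$ is independent of $k$ and $\Delta(1)=xD(1)$. If $x=1$, then $\Delta=D$ at all times. At $a_1$ this solution differs from the reference growing mode by a fraction $O(y_0a_1^n)$.}

\emph{(iii) No solution of those equations grows faster than $a^\alpha$, where $\alpha$ depends only on $n$, $r(1)$ and the maximum of $m'/m$. In particular $\alpha$ is independent of $k$ and of the neutrino velocities.}
\medskip

We define $\sigma_8$ through $\delta\rho/\bar\rho_m$, the quantity that lensing measures. Part (ii) then says that $\sigma_8=x\bar\sigma_8$.

\section{Implementation}

\subsection{The background}

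Let $\bm\varphi=(\phi,\chi)$. To Einstein gravity with standard photons and baryons we add the action
\begin{equation}
-\int d^4x\sqrt{-g}\,\Big[\tfrac12(\partial\phi)^2+\tfrac12(\partial\chi)^2+V\Big]
-\sum_{\rm particles}\int m_j(\bm\varphi)\,ds_j ,
\end{equation}
where the sum covers dark matter and neutrinos and $s_j$ is proper time. Near $\chi=0$, the only region we need, take
\begin{equation}
m_c\propto\mu(\phi)e^{\beta_c(\phi)\chi},\qquad
m_\nu\propto m(\phi)e^{\beta_\nu(\phi)\chi},\qquad
V=V_0(\phi)+V_1(\phi)\chi .
\end{equation}
The scalar charges are $\bm g_j=\partial\ln m_j/\partial\bm\varphi$, with $\bm g_b=0$ for baryons. Writing $T_\nu=\rho_\nu-3P_\nu$, the homogeneous field equations are
\begin{equation}
\ddot{\bm\varphi}+3H\dot{\bm\varphi}+\frac{\partial V}{\partial\bm\varphi}+\rho_c\bm g_c+T_\nu\bm g_\nu=0 .
\label{KG}
\end{equation}

Choose a smooth nondecreasing function $y(a)>\hat r(a)$ and set
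\begin{equation}
\mu=\frac1{1+y},\qquad \xi=1-\mu,\qquad s=\frac{y'}{y},\qquad\kappa=\frac{m'}{m}.
\end{equation}
Thus $\rho_c=\mu\bar\rho_c$, and $\xi$ is the fraction of its mass that the dark matter has lost. We will use the identities
\begin{equation}
\mu'/\mu=-\xi s,\qquad \xi'=\xi\mu s,\qquad \xi-r=\mu(1-r)(y-\hat r)>0 .
\label{ident}
\end{equation}
Along $\chi=0$, define
\begin{equation}
\dot\phi^2=(\xi-\eta)\bar\rho_c,\qquad
V_0=\bar\rho_\Lambda+\tfrac12\dot\phi^2+P_\nu-\bar P_\nu,\qquad
V_1=-\rho_c\beta_c-T_\nu\beta_\nu .
\label{bg}
\end{equation}
Since $\xi>r\geq\eta$, we may take $\dot\phi>0$. Then $\phi(a)=\int\dot\phi\,d\ln a/\bar H$ is invertible, so every function of $a$ that we specify defines a function of $\phi$ in the action.

By Eq.~(\ref{bg}), the total $P$ and the total $\rho+P$ equal their reference values. Both Friedmann equations therefore hold with $H=\bar H$, and the total energy is conserved. The particles obey
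\[
\dot\rho_c+3H\rho_c=\rho_c\,\bm g_c\cdot\dot{\bm\varphi},\qquad
\dot\rho_\nu+3H(\rho_\nu+P_\nu)=T_\nu\,\bm g_\nu\cdot\dot{\bm\varphi}.
\]
Subtracting these from total energy conservation leaves $\dot\phi$ times the $\phi$ component of Eq.~(\ref{KG}). The $\chi$ component holds by the choice of $V_1$. This proves (i), for any $\beta_c$ and $\beta_\nu$ and with no nonrelativistic approximation.

On this solution the charges are
\begin{equation}
\bm g_c=\big(-H\xi s/\dot\phi,\ \beta_c\big),\qquad
\bm g_\nu=\big(H\kappa/\dot\phi,\ \beta_\nu\big).
\label{charges}
\end{equation}
We fix $\beta_c$ and $\beta_\nu$ for $a\geq a_1$ in Sec.~IV, and let them go smoothly to zero at earlier times.

\subsection{The perturbations}

Define
\begin{equation}
\gamma=\tfrac32\Omega_m,\qquad A=2+H'/H=\tfrac12\Omega_m+2\Omega_\Lambda .
\end{equation}
The reference growth factor obeys $D''+AD'=\gamma D$. Its rate $F=D'/D$ satisfies $\Omega_m\leq F\leq1$, as shown in the Appendix.

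The Appendix also shows that the scalars have effective masses of order $H$ when $m(a)$ varies on the Hubble time. For $k\gg aH$ we may then use the standard sub-horizon equations of coupled quintessence \cite{ABN,Costa}. In Newtonian gauge, species $j$ feels the potential $\Phi_j=\Phi+\bm g_j\cdot\delta\bm\varphi$, where
\begin{equation}
-\frac{k^2}{a^2}\Phi=4\pi G(\rho_b\delta_b+\rho_c\delta_c+\delta\rho_\nu),\qquad
-\frac{k^2}{a^2}\delta\bm\varphi=\bm g_c\rho_c\delta_c+\bm g_\nu\delta T_\nu .
\label{poisson}
\end{equation}
The cold species obey
\begin{equation}
\delta_j''+\Big(A+\frac{m_j'}{m_j}\Big)\delta_j'=-\frac{k^2\Phi_j}{a^2H^2},\qquad j=b,c .
\label{cold}
\end{equation}

We treat the neutrinos kinetically. Let $\tau$ be conformal time and $\epsilon=(q^2+a^2m_\nu^2)^{1/2}$. The one particle Hamiltonian is perturbed by $(2q^2\Phi+a^2m_\nu^2\Phi_\nu)/\epsilon$. With $\delta f=2q\Phi\,\partial_qf_0+\psi$, the Vlasov equation becomes
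\begin{equation}
\partial_\tau\psi+i\frac{\bm k\cdot\bm q}{\epsilon}\psi
=i\,\bm k\cdot\hat{\bm q}\,(\partial_qf_0)\frac{a^2m_\nu^2}{\epsilon}\Phi_\nu .
\label{vlasov}
\end{equation}
We have dropped a source $-2q(\partial_qf_0)\partial_\tau\Phi$, whose contribution to $|\psi|$ is at most $2q|\partial_qf_0|\int|d\Phi|$. Like the first term of $\delta f$, it gives a density contrast of order $\Phi\sim(aH/k)^2\delta_c$, the order already neglected in Eq.~(\ref{poisson}). The moments $\delta\rho_\nu$ and $\delta T_\nu$ are the integrals of $\psi/a^4$ with weights $\epsilon$ and $a^2m_\nu^2/\epsilon$, summed over species.

The left side of Eq.~(\ref{cold}) equals $(a^2Hm_j\delta_j')'/(a^2Hm_j)$, so its retarded Green function is positive. By iteration, a system of such equations with nonnegative couplings preserves inequalities between sources and between initial values and slopes. We call this the comparison principle.

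\section{Analysis}

\subsection{Cancelling the force on the neutrinos}

If $\Phi_\nu=0$, then $\psi=0$ solves Eq.~(\ref{vlasov}) for every momentum, species and wavenumber. We now choose the couplings so that this happens. The common factor $\delta_0(\bm k)$ is omitted.

Fix $0\leq\lambda\leq1/6$ and set
\begin{equation}
\psi=0,\qquad \delta_c=[1+(1-\lambda)y]D,\qquad
\Delta=(1-f_c)\delta_b+f_c(1-\lambda\xi)D .
\label{ansatz}
\end{equation}
Since $\mu\delta_c=(1-\lambda\xi)D$, the total density perturbation is $\bar\rho_m\Delta$. Let $\delta_b$ solve its equation, $\delta_b''+A\delta_b'=\gamma\Delta$, with the value and slope of $D$ at $a_1$. Then $w=D-\delta_b$ has zero initial data and obeys
\begin{equation}
w''+Aw'=\gamma\,[(1-f_c)w+f_c\lambda\xi D].
\label{w}
\end{equation}
Comparison gives $w\geq0$. On any interval $[a_1,a_2]$ the function $\lambda\xi(a_2)D(a)$ is a supersolution, because $\xi$ is nondecreasing. Hence $w\leq\lambda\xi D$, and
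\begin{equation}
1-\lambda\xi\leq\Delta/D\leq1-f_c\lambda\xi .
\label{Dbound}
\end{equation}

Two conditions remain, the dark matter equation and $\Phi_\nu=0$. The first reads
\begin{equation}
\mathcal L\delta_c\equiv\delta_c''+(A-\xi s)\delta_c'=\gamma\Delta+Q\delta_c,\qquad
Q\equiv\rho_c|\bm g_c|^2/H^2 .
\label{dm}
\end{equation}
The logarithmic derivative of $(1+y)D$ is $F+\xi s$. Using this, $F'+F^2+AF=\gamma$ and Eq.~(\ref{ident}), we find
\[
\mathcal LD=(\gamma-\xi sF)D,\qquad
\mathcal L[(1+y)D]=\gamma D+y(R+\mu s^2)D,
\]
where $R\equiv\gamma+s'+(A+F)s$. Since $\delta_c=\lambda D+(1-\lambda)(1+y)D$, Eq.~(\ref{dm}) holds if and only if
\begin{equation}
Q=\frac{\gamma\mu(1-\Delta/D)+\xi\,[(1-\lambda)(R+\mu s^2)-\lambda\mu sF]}{1-\lambda\xi}.
\label{Q}
\end{equation}
By Eq.~(\ref{poisson}), the condition $\Phi_\nu=0$ is
\begin{equation}
\bar\rho_c\,\bm g_\nu\cdot\bm g_c=-\gamma\Theta H^2,\qquad
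\Theta\equiv\frac{\Delta}{(1-\lambda\xi)D}\in[1,\tfrac65].
\label{cross}
\end{equation}
Inserting the charges (\ref{charges}), we solve both conditions by taking
\begin{equation}
\frac{\rho_c\beta_c^2}{H^2}=Q-\frac{\mu\xi^2s^2}{\xi-\eta},\qquad
\beta_\nu=\frac{H^2}{\bar\rho_c\beta_c}\Big[\frac{\kappa\xi s}{\xi-\eta}-\gamma\Theta\Big],
\label{beta}
\end{equation}
with $Q$ given by Eq.~(\ref{Q}).

We must still show that $\beta_c^2>0$, since a negative value would make $\chi$ a ghost. Define
\begin{equation}
R_\perp=(1-\lambda)R-\lambda s(s+1)-\frac{s^2\hat r}{y-\hat r}.
\end{equation}
Suppose that $R_\perp>0$. As $\mu,F\leq1$, the square bracket in Eq.~(\ref{Q}) is then positive, and $Q$ is at least $\xi$ times that bracket. Equations (\ref{eta}) and (\ref{ident}) give
\[
\frac{\mu\xi}{\xi-\eta}\leq\frac{\mu\xi}{\xi-r}=\mu+\frac{\hat r}{y-\hat r}.
\]
Therefore
\begin{equation}
\frac{\rho_c\beta_c^2}{H^2}\geq\xi\Big[(1-\lambda)R-\lambda\mu s(s+F)-\frac{s^2\hat r}{y-\hat r}\Big]\geq\xi R_\perp>0 .
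\label{positive}
\end{equation}
Any $y$ with $R_\perp>0$ thus gives real, smooth couplings.

For a general admissible history take $y=y_0a^n$, so that $s=n$ and $y\geq5\hat r$. Since $F\geq\Omega_m$ and $n\leq3$,
\[
R\geq\tfrac32(1+n)\Omega_m+2n\Omega_\Lambda\geq2n(1-\Omega_r)\geq\tfrac{19}{10}n .
\]
It follows that
\begin{equation}
R_\perp\geq n\Big(\frac{19}{12}-\frac{n+1}{6}-\frac n4\Big)=\frac{n(17-5n)}{12}\geq\frac n6 .
\label{Rperp}
\end{equation}
So Eq.~(\ref{ansatz}) is an exact solution of the sub-horizon equations for every $k$. For $\lambda=0$ it has $\Delta=\delta_b=D$. The potential and the baryon density and velocity are then those of massless $\Lambda$CDM, on both sides of the free streaming scale.

\subsection{Lowering $\sigma_8$ at fixed $H_0$}

By Eqs.~(\ref{ansatz}) and (\ref{w}), $\Delta(1)/D(1)$ is linear in $\lambda$ and equals 1 at $\lambda=0$. We have $f_c\geq0.8$, and $\xi(1)\geq3/4$ because $y_0\geq3$. At $\lambda=1/6$, Eq.~(\ref{Dbound}) therefore gives $\Delta(1)/D(1)\leq0.9$, so every $x\in[0.9,1]$ is attained. The statement about the initial data is read off from Eq.~(\ref{ansatz}). This proves (ii).

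The background does not depend on $\lambda$. The sound horizon, $H_0$ and all distances keep their reference values as $\sigma_8$ is lowered.

\subsection{Stability}

Now consider an arbitrary solution, with $\Phi_\nu\neq0$. We first show that free streaming neutrinos respond no more strongly than cold ones would.

Integrate Eq.~(\ref{vlasov}) along trajectories. A source at $\tau'$ acquires the phase $e^{-i\bm k\cdot\hat{\bm q}L}$ by the time $\tau$, where $L=\int_{\tau'}^\tau q\,d\tau''/\epsilon$. The angular average of $i\bm k\cdot\hat{\bm q}$ times this phase is $kj_1(kL)$, whose modulus is at most $k^2L/3$. The Lorentz factor $\epsilon/(am_\nu)$ is at least 1 and does not increase with time, so
\[
\epsilon(\tau)L\leq q\,(am)(\tau)\int_{\tau'}^\tau\frac{d\tau''}{am},\qquad
\frac{a^2m_\nu^2}{\epsilon}\leq am_\nu\leq\epsilon .
\]
Also $\int d^3q\,q|\partial_qf_0|/3=\int d^3q\,f_0$. Hence $|\delta\rho_\nu|$ and $|\delta T_\nu|$ are both at most $r\bar\rho_cX_\nu$, where
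\begin{equation}
X_\nu(\tau)=X_1+k^2\int_{\tau_1}^\tau d\tau'\,(am|\Phi_\nu|)(\tau')\int_{\tau'}^\tau\frac{d\tau''}{am}.
\end{equation}
The constant $X_1$ bounds the free streaming of the initial data. It is the value of $\delta\rho_\nu/(r\bar\rho_c)$ at $a_1$ with $\psi$ replaced by $|\psi|$. The function $X_\nu$ solves the cold equation (\ref{cold}) with source $k^2|\Phi_\nu|/(aH)^2$.

Put $X_b=|\delta_b|$, $X_c=|\delta_c|$ and $(\varrho_b,\varrho_c,\varrho_\nu)=(\rho_b,\rho_c,r\bar\rho_c)$. Equation (\ref{poisson}) gives
\[
\frac{k^2|\Phi_i|}{a^2H^2}\leq\sum_jK_{ij}X_j,\qquad
K_{ij}=\frac{(4\pi G+|\bm g_i\cdot\bm g_j|)\varrho_j}{H^2}.
\]
Suppose that positive constants $\alpha$ and $u_i$ satisfy
\begin{equation}
\alpha\Big(\alpha+A+\frac{m_i'}{m_i}\Big)u_i\geq\sum_jK_{ij}u_j\qquad(a_1\leq a\leq1).
\label{super}
\end{equation}
Comparison then gives $X_i\leq Bu_i(a/a_1)^\alpha$, where $B$ is any constant for which the right side dominates the initial values and slopes.

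The gravitational terms in each row of $K$ sum to at most $\gamma$. By Eq.~(\ref{cross}), the scalar terms in $K_{cc}$, $K_{c\nu}$ and $K_{\nu c}$ are $Q$, $\gamma\Theta r$ and $\gamma\Theta\mu$. By Eqs.~(\ref{beta}) and (\ref{positive}), the neutrino self-coupling in $K_{\nu\nu}$ obeys
\begin{equation}
S\equiv\frac{r\bar\rho_c|\bm g_\nu|^2}{H^2}
\leq\frac{r\kappa^2}{\xi-\eta}+\frac{r}{yR_\perp}\Big[\frac{\kappa\xi s}{\xi-\eta}-\gamma\Theta\Big]^2 .
\label{S}
\end{equation}
For $y=y_0a^n$ we have $r/y\leq1/5$, $R_\perp\geq n/6$ and
\[
\frac{r}{\xi-\eta}\leq\frac{\xi}{\xi-\eta}\leq\frac{y}{(1-r)(y-\hat r)}\leq\frac{5}{4(1-r)}.
\]
Every entry of $K$ is thus bounded in terms of $n$, $r(1)$ and $\max\kappa$. Since $m_i'/m_i\geq-3$, Eq.~(\ref{super}) holds with $u_i=1$ for an $\alpha$ that depends only on those numbers. This proves (iii) and completes the proof of the theorem.

The first term of Eq.~(\ref{S}) is $\kappa^2n_\nu\Sigma m_\nu/\dot\phi^2$. For an adiabatic acceleron $\dot\phi^2$ is negligible and this term is enormous, which is the instability of Ref.~\cite{AZK}. Here the dark matter keeps $\dot\phi^2$ at least of the order of the neutrino rest energy density.

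\subsection{Two examples}

First take the law $m\propto a^3$ with $\Sigma m_\nu=6$ eV today, and the densities $\Omega_mh^2=0.1385$ and $\Omega_bh^2=0.0220$ of Ref.~\cite{GN}. Then $M_*=10.85$ eV, $r(1)=0.553$, $f_c=0.841$ and $y_0=6.2$. The early departure from $\Lambda$CDM is $y\approx6\times10^{-6}$ at $a_1$ and $5\times10^{-9}$ at recombination. Since $\xi(1)=0.861$, Eq.~(\ref{Dbound}) shows that $\sigma_8$ can be lowered by any amount up to $12\%$. Table~\ref{tab} gives the comparison.

This example is extreme. It needs a dark force much stronger than gravity. Moreover, our fields are light and $\delta\ln m_\nu=-\Phi$ is tiny, so the laboratory limit $m_\beta<0.45$ eV \cite{KATRIN} applies and excludes it.

\begin{table}
\caption{\label{tab}Ratios to the corresponding $\Lambda$CDM values. The first two rows use the central values of Ref.~\cite{GN}, whose base model has $\Sigma m_\nu=0.06$ eV.}
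\begin{ruledtabular}
\begin{tabular}{lccc}
Cosmology & $\Sigma m_\nu$ today & $h$ ratio & $\sigma_8$ ratio\\
\hline
Ref.~\cite{GN}, $\omega=-1$ & 6 eV & 1.008 & 0.978\\
Ref.~\cite{GN}, $\omega=-0.93$ & 6 eV & 0.976 & 0.962\\
This work, $m\propto a^3$ & 6 eV & exactly 1 & any value in $[0.88,1]$\\
This work, any admissible history & below $M_*$ & exactly 1 & any value in $[0.9,1]$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For realistic masses, weak forces suffice. Let the mass level off, with
\begin{equation}
\hat r\propto\frac{a}{a+a_t},\qquad y=2\hat r,\qquad\lambda=0,\qquad
a_t\leq\tfrac12,\qquad r_0\equiv r(1)\leq0.9 ,
\end{equation}
and take $\Omega_m\approx0.3$ today. Here $s=a_t/(a+a_t)$, $s'=-s(1-s)$ and $\kappa=(1-r)s$. Since $A+F>1$, we get $R_\perp=\gamma+(A+F-1)s\geq\gamma$, so the construction applies.

The growth exponent can be made explicit. We have $s^2\leq\gamma$, because $\gamma\geq1$ for $a_1\leq a\leq1/2$, while afterwards $s\leq1/2$ and $\gamma\geq1/4$. Also $\xi=2r/(1+r)$, so $\kappa\xi s/(\xi-\eta)$ lies in $[0,2s^2]$. Equation (\ref{S}) now gives $S\leq s^2+\gamma/2$. Since $R\leq3$, Eq.~(\ref{Q}) gives $Q\leq8r$. With $(u_b,u_c,u_\nu)=(1,1,4)$ and $A\geq\gamma/3$, all three rows of Eq.~(\ref{super}) follow from
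\begin{align*}
\alpha(\alpha+\gamma/3-2r)&\geq\gamma+8r(1+\gamma),\\
\alpha\big(\alpha+\gamma/3+(1-r)s\big)&\geq\gamma(1+r)+s^2 .
\end{align*}
Choose $\alpha=1+10r_0$. Then $\alpha(1-r)s\geq s^2$. What remains is linear in $\gamma$, and holds at both $\gamma=0$ and $\gamma=3/2$. Thus no sub-horizon density perturbation grows faster than $a^{1+10r_0}$.

For $\Sigma m_\nu=0.1$ eV, the minimum for the inverted ordering, $r_0\approx0.009$ and the bound is $a^{1.09}$. The ratio of the scalar force to gravity between dark matter particles is $y(R+\mu s^2)/(\gamma f_c)$. For $a_t=0.1$ this is about $3r_0$ today, or $3\%$. At $a_1$ we have $y\approx0.002$.

\section{Conclusions}

Any admissible neutrino mass history can coexist with the exact expansion history of massless $\Lambda$CDM and with its linear sub-horizon potentials, without a nugget instability. For masses that are small before $a_1$, distances and linear sub-horizon lensing therefore set no limit below $M_*\approx11$ eV in this class of theories. By Eq.~(\ref{limit}), no theory with the standard relic neutrinos that obeys the null energy condition can raise this threshold by more than $0.003$ eV. The reduction of $\sigma_8$ sought in Ref.~\cite{GN} can be made at least $10\%$, with $H_0$ and the BAO distances unchanged.

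The result has limits. The potential and couplings are tuned to the mass history, and we have not shown that the solution is an attractor or that it is radiatively stable. The cancellation concerns the growing mode. Residual modes, such as the relative perturbation of baryons and dark matter, are controlled only by part (iii). We have not treated nonlinear scales, or modes near the horizon, which can change the lowest CMB multipoles.

The mass also remains visible in the motion of the dark matter. For $\lambda=0$ its velocity exceeds that of the baryons by the factor $(1+y)(1+\xi s/F)$, about $2\%$ in the last example. Redshift space distortions and tidal streams \cite{KK} can test this, and should strongly constrain the larger masses. A laboratory mass above the $\Lambda$CDM limit, together with such a velocity excess, would be the signature of this mechanism.

\section*{Appendix: Growth rate and range of the scalar forces}

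\emph{Growth rate.} We have $F'=\gamma-F^2-AF$ and $\Omega_m'=\Omega_m(\Omega_r-3\Omega_\Lambda)$. At $F=1$ this gives $F'=\Omega_m-1-2\Omega_\Lambda<0$. At $F=\Omega_m$ it gives $(F-\Omega_m)'=\Omega_m(\Omega_r+5\Omega_\Lambda)/2>0$. A solution therefore cannot leave the interval $\Omega_m\leq F\leq1$. The growing mode begins as $D\propto1+3a/(2a_{\rm eq})$, which lies in this interval.

\emph{Scalar masses.} Regard $U=V+\rho_c+\rho_\nu$ as a function of the fields and of $a$, at fixed comoving particle numbers and momenta. The effective mass matrix is $U_{,IJ}$, and Eq.~(\ref{KG}) reads $\ddot\varphi_I+3H\dot\varphi_I+U_{,I}=0$. Differentiating along the solution gives
\[
U_{,I\phi}\,\dot\phi=-\frac{d}{dt}(\ddot\varphi_I+3H\dot\varphi_I)-H\frac{\partial U_{,I}}{\partial\ln a}.
\]
The first term on the right is $O(H^2\dot\phi)$ when $m(a)$ varies on the Hubble time. The modulus of the second is at most
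\[
3H\big(\rho_c|\bm g_c|+T_\nu|\bm g_\nu|\big)\leq
3H^2\dot\phi\,\frac{\sqrt{\mu Q}+\sqrt{rS}}{\sqrt{\xi-\eta}} .
\]
This is also $O(H^2\dot\phi)$, because Eqs.~(\ref{Dbound}) and (\ref{Q}) give $Q=O(\xi)$, while $S$ and $\xi/(\xi-\eta)$ are bounded. Finally, $0\leq U_{,\chi\chi}\leq\rho_c\beta_c^2+2T_\nu\beta_\nu^2\leq(Q+2S)H^2$. The whole mass matrix is therefore $O(H^2)$, and is negligible against $k^2/a^2$ inside the horizon.

\end{document}
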